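\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Pe}{P_{\mathrm e}}

\begin{document}
\title{The Overhead of Rateless Codes:\\ A Sharp Converse for Stop Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rateless transmitter emits a fixed stream of symbols until the receiver tells it to stop. Polyanskiy, Poor and Verd\'u showed that, with mean session length $\ell$ and error probability $\varepsilon$, the largest payload of such a code lies between $C\ell/(1-\varepsilon)-\ln\ell+O(1)$ and $C\ell/(1-\varepsilon)+O(1)$ nats. We prove that the lower expression is the true one. The result covers every discrete memoryless channel with positive transition probabilities, finite constellations in Gaussian noise, and the power-constrained Gaussian channel. It follows from one formula for the minimum mean length that holds uniformly in $\varepsilon$. The formula also shows that the reliability function of rateless codes is $C-R+O((C-R)^2)$, so Forney's decision-feedback exponent is optimal to first order at capacity. For non-arithmetic symmetric channels we find the constant term as well, which determines the optimal mean length to within $o(1)$ channel uses. Finally, dithered $p$-ary rateless lattices are optimal to within a bounded number of nats among all rateless codes with uniform symbols on the same constellation, for every sequence of erasures and of noise levels in a compact range. The converse rests on an unbiased simulation of a slightly better channel, in which the transmitted codeword is hidden and its competitors keep their expected weight.
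\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{R}{ateless} codes let the receiver choose the blocklength. The transmitter sends a codeword that does not depend on the channel outputs, and a single acknowledgment ends the session. Fountain codes~\cite{Luby,Shok} and incremental-redundancy protocols~\cite{CT} operate in this way. Sharifi, Khodaiemehr, Bagheri and Feng~\cite{SKBF} recently introduced rateless lattices and proved that they approach the accumulated capacity. Their converses are fixed-length inequalities, and they point out that these do not bound a session whose length depends on the decoder. This leads to the question studied here: how many symbols beyond the capacity limit must \emph{any} rateless code spend?

The model is that of variable-length stop-feedback codes. Let $M^\star(\ell,\varepsilon)$ be the largest number of messages that can be sent with mean length $\ell$ and error probability $\varepsilon$. Polyanskiy, Poor and Verd\'u~\cite{PPV} proved, for discrete memoryless channels of capacity $C$, that
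\begin{equation}\label{eq:ppv}
\frac{C\ell}{1-\varepsilon}-\ln\ell+O(1)\ \le\ \ln M^\star(\ell,\varepsilon)\ \le\ \frac{C\ell}{1-\varepsilon}+O(1),
\end{equation}
and Truong and Tan~\cite{TT} obtained the Gaussian analogue. A similar gap appears when $\varepsilon$ decays exponentially. Forney's decision-feedback scheme~\cite{Forney} attains an exponent that behaves like $C-R$ near capacity. Burnashev's converse~\cite{Burnashev} allows $(C_1/C)(C-R)$, where $C_1>C$ is the largest divergence between two output laws.

Both converses remain valid when the transmitter sees every channel output. With such feedback Burnashev's exponent is attained, and the coefficient of $\ln\ell$ can be lowered to $C/C_1$~\cite{Burnashev,YT}. An argument that tolerates full feedback therefore cannot show that the left side of~\eqref{eq:ppv} is tight. To our knowledge, neither gap has been closed for stop feedback.

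\subsection{Contributions}
Write $k=\ln M$ for the payload and $\ell^\star(M,\varepsilon)$ for the smallest achievable mean length.

\begin{enumerate}
\item \emph{The overhead.} We prove a finite-session converse (Theorem~\ref{thm:converse}) and deduce that, uniformly in $M$ and $\varepsilon$,
\begin{equation}\label{eq:main}
C\,\ell^\star(M,\varepsilon)=(1-\varepsilon)\Big[k+\ln\Big(k+\frac1\varepsilon\Big)\Big]+O\Big(1+\frac{\ln^2(1/\varepsilon)}{k}\Big)
\end{equation}
(Theorem~\ref{thm:main}). In particular, the left side of~\eqref{eq:ppv} is tight (Corollary~\ref{cor:second}).
\item \emph{Reliability.} The error exponent of rateless codes is $C-R+O((C-R)^2)$ (Corollary~\ref{cor:exp}). Near capacity, an acknowledgment is thus strictly weaker than full feedback.
\item \emph{Rateless lattices.} The $p$-ary ensemble of~\cite{SKBF} meets the converse to within $O(1)$ nats, without the transmitter knowing the noise sequence (Corollary~\ref{cor:lattice}).
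\item \emph{The constant term.} For non-arithmetic symmetric channels and fixed $\varepsilon$,
\begin{equation}\label{eq:const}
\ln M^\star(\ell,\varepsilon)=\frac{C\ell}{1-\varepsilon}-\ln\frac{C\ell}{1-\varepsilon}-\kappa+o(1),
\end{equation}
where $\kappa$ is an overshoot constant of the information density (Theorem~\ref{thm:const}). For binary inputs, $0\le\kappa<0.061$.
\end{enumerate}

The achievability half of~\eqref{eq:main} is the threshold scheme of~\cite{PPV}. The new results are the converses and the refined scheme needed for~\eqref{eq:const}. Changing to an auxiliary channel is a classical step in sphere-packing proofs~\cite{Har}, and Liu, van Handel and Verd\'u~\cite{LHV} obtain second-order converses by running a Markov semigroup for a short time. Our argument uses the \emph{inverse} of such a short step. The constant $\kappa$ comes from the theory of one-sided sequential tests~\cite{CRS,Lorden77}.

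Section~\ref{sec:tools} sets up the model and the auxiliary channel. Section~\ref{sec:overhead} proves~\eqref{eq:main} and its corollaries, Section~\ref{sec:const} treats the constant term, and Section~\ref{sec:concl} lists open problems.

Information is measured in nats. We write $\E[U;\mathcal A]=\E[U\mathbf 1_{\mathcal A}]$, $u^+=\max\{u,0\}$ and $Y^t=(Y_1,\dots,Y_t)$, and $\Phi$ is the standard normal distribution function. Implied constants depend only on the channel.

\section{Rateless Codes and Upgraded Channels}\label{sec:tools}

\subsection{Channel Model}

\begin{definition}[Rateless code]
A rateless code for a uniform message $J\in\{1,\dots,M\}$ consists of infinite codewords $(x_j(m))_{j\ge1}$, a stopping time $\tau\ge0$ of the channel outputs, and a decision $\hat J$ based on $Y^\tau$. All three may depend on shared randomness that is independent of the message and the noise. The input is $X_j=x_j(J)$, and $\Pe=\Prb\{\hat J\ne J\}$.
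\end{definition}

The channel is memoryless, with output law $W_x$ for input $x$. We fix a reference output law $Q$ and a cost $c(x)$, and put $w(x,\cdot)=dW_x/dQ$ and $d(x)=D(W_x\|Q)$. Three classes are considered.
\begin{enumerate}
\item[(F)] \emph{Finite input.} The alphabet $\mathcal X$ is finite, the laws $W_x$ are mutually absolutely continuous, and $C>0$. The law $Q$ is the capacity-achieving output, so $d(x)\le C$, and $c(x)=C$. We assume $\int w(x,\cdot)^{1+s}dQ<\infty$ for some $s>0$ and all $x$. Finite channels with positive entries and finite constellations in Gaussian noise belong to this class.
\item[(G)] \emph{Gaussian.} Here $W_x=\mathcal N(x,1)$, $Q=\mathcal N(0,v)$ with $v=1+P>1$, and
\[
c(x)=d(x)=\tfrac12\big(\ln v+v^{-1}-1\big)+\frac{x^2}{2v}.
\]
\item[(P)] \emph{PAM with varying noise.} Here $\mathcal X=\{0,\dots,p-1\}$, and at time $j$ we have $W_x=\mathcal N(x,\sigma_j^2)$ with $0<\sigma_{\min}\le\sigma_j\le\sigma_{\max}<\infty$. The law $Q$ is the output for a uniform input, and $c=d$. We suppress the dependence of these objects on $j$.
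\end{enumerate}
For (F) and (G), $\ell^\star(M,\varepsilon)$ is the infimum of the numbers $\ell$ for which some code has $\E\tau\le\ell$ and $\Pe\le\varepsilon$. In case (G) we also require $\E\sum_{j\le\tau}X_j^2\le P\ell$. With $c_t=\sum_{j\le t}c(X_j)$, both cases give
\begin{equation}\label{eq:cost}
\E c_\tau\le C\ell .
\end{equation}

For a deterministic code, define
\[
F_t(m)=\frac1M\prod_{j\le t}w(x_j(m),Y_j),\qquad F_t=\sum_mF_t(m),\qquad \omega_t=F_t(J),\qquad \rho_t=\frac{F_t-\omega_t}{\omega_t}.
\]
Thus $F_t$ is the density of $Y^t$ with respect to $Q^t$, the posterior of $m$ is $F_t(m)/F_t$, and $\rho_t$ is the posterior odds against the true message. With $\iota_j=\ln w(X_j,Y_j)$ and $i_t=\sum_{j\le t}\iota_j$, we have $\omega_t=e^{i_t-k}$.

\begin{lemma}[Sessions]\label{lem:basic}
Every deterministic code with $\tau<\infty$ almost surely has the following properties.
\begin{enumerate}[label=(\alph*)]
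\item $\Prb\{\hat J=J,\ \omega_\tau\le\gamma\}\le\gamma$ for every $\gamma>0$.
\item For every event $\mathcal A$ determined by $Y^\tau$ and every $\eta>0$,
\[
\E[\rho_\tau;\hat J=J,\mathcal A]=\Prb\{\hat J\ne J,\mathcal A\},\qquad
\E[\min\{\rho_\tau,\eta\};\mathcal A]\le(1+\eta)\Prb\{\hat J\ne J,\mathcal A\}.
\]
\item There is $\eta_0>0$, depending only on the channel, such that $\Prb\{\hat J=J,\ \tau\le\eta_0k,\ c_\tau\le4k\}=O(1/k)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) The probability is the integral of $F_\tau(\hat J)$ over $\{\tau<\infty,\ F_\tau(\hat J)\le\gamma\}$, with the outputs drawn from $Q$.

(b) Given $Y^\tau$, let $\delta$ be the posterior probability of error. With probability $1-\delta$ we have $J=\hat J$ and $\rho_\tau=\delta/(1-\delta)$. The remaining event contributes at most $\delta\eta$ to the second expectation.

(c) For a finite alphabet, group the messages by their first $\lfloor\eta_0k\rfloor$ symbols. Within a group, the probabilities of correct decoding by that time sum to at most one. The probability is therefore at most $|\mathcal X|^{\eta_0k}e^{-k}$.

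In case (G), $c_\tau\le4k$ implies $\|X^\tau\|^2\le8vk$. For $\eta_0\le\frac12$, the first $\lfloor\eta_0k\rfloor$ noise samples have energy at most $k$, except with exponentially small probability. On the remaining event $\|Y^\tau\|^2\le Bk$, with $B=16v+2$. The channel density in dimension $t$ is at most $(2\pi)^{-t/2}$, and the ball of radius $\sqrt{Bk}$ has volume at most $(2\pi eBk/t)^{t/2}$. The remaining probability is thus at most
\[
e^{-k}\Big(1+\sum_{1\le t\le\eta_0k}(eBk/t)^{t/2}\Big)\le e^{-k}(1+k)(eB/\eta_0)^{\eta_0k/2}.
\]
Both bounds are exponentially small when $\eta_0$ is small.
\end{IEEEproof}

\subsection{The Upgraded Channel}
To stop reliably, the receiver needs $\omega_\tau$ to be much larger than the weight $F_\tau-\omega_\tau$ of the competitors. A code could therefore save time if it kept this weight small near its own codewords. We will show that no code can do so. The proof perturbs the output and evaluates all likelihoods under a slightly better channel $V$.

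\begin{lemma}[Unbiased upgrade]\label{lem:upgrade}
There are positive constants $c_0,a,a_1,\theta_0$, with $a\theta_0\le1$, such that for all $x$ and $Y\sim W_x$,
\begin{equation}\label{eq:tail}
c(x)\ge\max\{d(x),c_0\},\qquad \E\, e^{-a(\ln w(x,Y)-d(x))}\le e^{ac(x)/2}.
\end{equation}
Moreover, for each $\theta\in(0,\theta_0]$ there are a Markov kernel $K(dy'|y)$, a law $Q'$ and a channel $V$, with $g(x,\cdot)=dV_x/dQ'$, such that for all $x$ and $Y'\sim K(\cdot|Y)$:
\begin{enumerate}[label=(\alph*)]
\item $\int g(x,y')K(dy'|y)=w(x,y)$;
\item the law $W_xK$ of $Y'$ is equivalent to $V_x$, and $D(W_xK\|V_x)\le a_1\theta^2c(x)$;
\item $\E\big[(g(x,Y')/w(x,Y))^{1/2}\,w(x,Y)^{a\theta}\big]\le1$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
\emph{Class (F).} We have $\E w(x,Y)^{-1}\le1$, and $\ln w(x,Y)$ is integrable. Hence the logarithm of the expectation in~\eqref{eq:tail} is $o(a)$ as $a\downarrow0$, which gives~\eqref{eq:tail}.

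Let $\mathcal B$ be the set of outputs on which $\beta_0^{-1}\le w(x,\cdot)\le\beta_0$ for all $x$. Choose $\beta_0$ so large that $Q(\mathcal B)>0$ and that $w(x,\cdot)$ is not almost surely constant on $\mathcal B$ whenever $W_x\ne Q$. The kernel $K$ keeps $y$ if $y\notin\mathcal B$. If $y\in\mathcal B$, it replaces $y$, with probability $\theta$, by a fresh sample of $Q(\cdot|\mathcal B)$. Let $Q'=Q$, let $\bar w_x$ be the mean of $w(x,\cdot)$ under $Q(\cdot|\mathcal B)$, and put
\[
g(x,y)=\frac{w(x,y)-\theta\bar w_x}{1-\theta}\quad(y\in\mathcal B),\qquad g(x,y)=w(x,y)\quad(y\notin\mathcal B).
\]
For $\theta\le\beta_0^{-2}/2$ this is a positive probability density. Its mean on $\mathcal B$ is $\bar w_x$, which gives~(a). The densities of $W_xK$ and $V_x$ agree off $\mathcal B$. On $\mathcal B$ they are bounded below and differ by $O(\theta)$, which gives~(b).

Let $\mu_x$ be the mean of $\sqrt w$ under $Q(\cdot|\mathcal B)$. On $\mathcal B$,
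\[
K\sqrt g=\sqrt w+\theta(\mu_x-\sqrt w)+\theta\,\frac{w-\bar w_x}{2\sqrt w}+O(\theta^2).
\]
The expectation in~(c) equals $\int w^{1/2+a\theta}K\sqrt g\,dQ$, and hence it equals
\begin{equation}\label{eq:expand}
1+a\theta\,d(x)-\theta\,Q(\mathcal B)(\bar w_x-\mu_x^2)+O(\theta^2).
\end{equation}
If $W_x\ne Q$, then $\bar w_x>\mu_x^2$, and~(c) holds for small $a$ and $\theta_0$. If $W_x=Q$, then $g=w=1$.

\emph{Class (P).} Use the same construction with $\mathcal B=[0,1]$. Each $w(x,\cdot)$ is analytic, nonconstant and at most $p$. All the quantities above are continuous in $\sigma_j$, so the constants can be chosen uniformly.

\emph{Class (G).} The logarithm of the expectation in~\eqref{eq:tail} has the form $O(a^2)(1+x^2)$, which gives~\eqref{eq:tail}. Take $V_x=\mathcal N(x,1-\theta)$, $Q'=\mathcal N(0,v-\theta)$ and $K(\cdot|y)=\mathcal N(ry,r\theta)$, where $r=1-\theta/v$. Adding $\mathcal N(0,\theta)$ noise turns $V_x$ into $W_x$ and $Q'$ into $Q$, and $K$ is the Bayes inverse of this operation under $Q'$. This gives~(a). Since $W_xK=\mathcal N(rx,r^2+r\theta)$, the divergence in~(b) is $O(\theta^2(1+x^2))$.

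The expectation in~(c) is a Gaussian integral. Its logarithm is $\alpha_0(\theta)+\alpha_1(\theta)x^2$, with smooth coefficients that vanish at $\theta=0$. To first order, $Kf=f+\theta(\frac12f''-yf'/v)$. Together with $Kg=w$, this gives $K\sqrt g=\sqrt w\,(1-\frac\theta8(\partial_y\ln w)^2)$ to first order. Hence
\[
\alpha_0'(0)+\alpha_1'(0)x^2=a\,d(x)-\frac{P^2+x^2}{8v^2}.
\]
Both derivatives are negative for small $a$, and~(c) follows.
\end{IEEEproof}

\subsection{A Lower Bound on the Total Weight}
Fix a deterministic code, a time $s\ge0$, and a set of \emph{perturbed} positions $j>s$. At these positions draw $Y_j'\sim K(\cdot|Y_j)$ independently. At all other positions put $Y_j'=Y_j$, $g=w$, $V=W$ and $Q'=Q$. Define
\[
G_t(m)=\frac1M\prod_{j\le t}g(x_j(m),Y_j'),\qquad G_t=\sum_mG_t(m),\qquad \xi_t=\max_{s\le u\le t}\ln\frac{G_s}{G_u}.
\]
Let $\mathcal F_t=\sigma(J,Y^t,Y'^t)$. The time $\tau$ remains a function of the original outputs $Y$.

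\begin{lemma}[Weight floor]\label{lem:floor}
\begin{enumerate}[label=(\alph*)]
\item $\E[G_\tau-G_\tau(J)\,|\,J,Y]=F_\tau-\omega_\tau$.
\item Let $T\ge s$ be an $(\mathcal F_t)$-stopping time with $\E c_T<\infty$. Let $D>0$ be at least $a_1\theta^2$ times the expected cost of the perturbed positions up to $T$. Then, for every event $\mathcal A$ determined by $Y^s$,
\[
\E[\xi_T;\mathcal A]\le\Prb(\mathcal A)+2\sqrt D+D .
\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) Given $(J,Y)$, the time $\tau$ is fixed and the $Y_j'$ are independent. Apply Lemma~\ref{lem:upgrade}(a) to each factor of each $G_\tau(m)$.

(b) Define a second law $\nu$ for $(J,Y,Y')$. The message is uniform, and the pairs $(Y_j,Y_j')$ are independent given $J$. The output $Y_j'$ has law $V_{X_j}$, and the conditional law of $Y_j$ given $(X_j,Y_j')$ is the same as under $\Prb$. By Wald's identity and Lemma~\ref{lem:upgrade}(b), the log-likelihood ratio of $\Prb$ to $\nu$ at time $T$ has mean at most $D$ under $\Prb$.

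Under $\nu$, $G_t$ is the density of $Y'^t$ with respect to the product of the reference laws. Hence $1/G_t$ is a supermartingale in the filtration of $Y'$. Ville's maximal inequality gives $\nu\{\xi_\infty>u\,|\,Y^s\}\le e^{-u}$. For $0<\beta<1$, the variable $Z=\mathbf 1_{\mathcal A}(\beta\xi_T+\ln(1-\beta))$ therefore satisfies $\E_\nu[e^Z;T<\infty]\le1$. A change of measure and Jensen's inequality yield $\E Z\le D$. With $\beta=\sqrt D/(1+\sqrt D)$ we have $-\ln(1-\beta)\le\sqrt D$, and so
\[
\E[\xi_T;\mathcal A]\le\big(\Prb(\mathcal A)+\sqrt D\big)\big(1+\sqrt D\big).
\]
\end{IEEEproof}

\begin{remark}[Where stop feedback is used]
Part~(b) needs $G_t$ to be a function of $Y'^t$ alone. With full feedback, the symbols $x_j(m)$ would depend on $Y^{j-1}$, and this would fail.
\end{remark}

\section{The Overhead of Rateless Coding}\label{sec:overhead}

\subsection{A Finite-Session Converse}

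\begin{theorem}[Converse]\label{thm:converse}
For a channel of class (F), (G) or (P) there is a constant $A_0$ with the following property. For every rateless code with $M\ge2$ messages and every $\lambda\ge1$ with $\lambda\ge k+\ln\lambda$,
\begin{equation}\label{eq:lagr}
\E c_\tau+\lambda\Pe\ \ge\ k+\ln\lambda-A_0\Big(1+\frac{\ln^2\lambda}{k}\Big).
\end{equation}
\end{theorem}

\begin{IEEEproof}
The left side is an average over the shared randomness, so we may take the code to be deterministic. Put $\Theta=k+\ln\lambda$. The claim is trivial for a large $A_0$ if $k$ is bounded or if $\ln\lambda>a\theta_0k$. We may therefore assume that $k$ is large, that $\ln\lambda\le a\theta_0k$, and that $\E c_\tau\le\Theta\le2k$.

Let $N_t=\sum_{j\le t}(\iota_j-d(X_j))$ and $U=c_\tau+N_\tau$. Since $\E[|\iota_j|\,|\,X_j]=O(c(X_j))$, Wald's identity gives $\E U=\E c_\tau$. By~\eqref{eq:tail}, $\exp(-a(N_t+c_t/2))$ is a supermartingale. Hence $\Delta=\sup_{t\ge0}(-N_t-c_t/2)$ satisfies $\E\Delta\le1/a$, and
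\begin{equation}\label{eq:U}
U\ge i_\tau,\qquad U\ge c_\tau/2-\Delta .
\end{equation}
Let $\eta_1=\min\{\frac12,\frac14c_0\eta_0\}$ and partition the sessions as follows:
\begin{align*}
\mathcal E_1&=\{\hat J\ne J,\ \tau\le\eta_0k\},&
\mathcal E_3&=\{\hat J=J\}\setminus\mathcal E_4,\\
\mathcal E_2&=\{\hat J\ne J,\ \tau>\eta_0k\},&
\mathcal E_4&=\{\hat J=J,\ \tau>\eta_0k,\ i_\tau\ge k/2\}.
\end{align*}
Lemma~\ref{lem:basic}(b) gives $\E[\rho_\tau;\mathcal E_4]\le\Prb(\mathcal E_2)$. Therefore
\begin{equation}\label{eq:split}
\E c_\tau+\lambda\Pe\ge\E[U+\lambda;\mathcal E_1]+\E[U+(1-\eta_1)\lambda;\mathcal E_2]+\E[U;\mathcal E_3]+\E[U+\eta_1\lambda\rho_\tau;\mathcal E_4].
\end{equation}
We show that the term for $\mathcal E_n$ is at least $\Theta\,\Prb(\mathcal E_n)-O(1+\ln^2\lambda/k)$.

On $\mathcal E_1$, \eqref{eq:U} gives $U+\lambda\ge\Theta-\Delta$. On $\mathcal E_2$, it gives
\[
U+(1-\eta_1)\lambda\ge\tfrac12c_0\eta_0k-\Delta+\Theta-2\eta_1k\ge\Theta-\Delta .
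\]
On $\mathcal E_3\cap\{c_\tau>4k\}$ we have $U\ge\Theta-\Delta$. The rest of $\mathcal E_3$ has probability $O(1/k)$ by Lemma~\ref{lem:basic}(a) and~(c), and there $U\ge-\Delta$. This settles the first three terms.

For the fourth term, take $s=0$ and perturb every position with $\theta=\ln\lambda/(ak)$. Write $G^-=G_\tau-G_\tau(J)$. Since
\[
\frac{\lambda G_\tau}{\omega_\tau}\le\Big(1+\frac{\lambda G_\tau(J)}{\omega_\tau}\Big)\Big(1+\frac{\lambda G^-}{\omega_\tau}\Big)
\]
and $\ln G_\tau\ge-\xi_\tau$, we obtain
\begin{equation}\label{eq:key}
U\ge k+\ln\omega_\tau\ge\Theta-\xi_\tau-\ln\Big(1+\frac{\lambda G_\tau(J)}{\omega_\tau}\Big)-\ln\Big(1+\frac{\lambda G^-}{\omega_\tau}\Big).
\end{equation}
The three subtracted terms are bounded as follows.
\begin{enumerate}[label=(\roman*)]
\item Lemma~\ref{lem:floor}(b), with $D=2a_1\theta^2k$, gives $\E\xi_\tau\le2+2D=O(1+\ln^2\lambda/k)$.
\item By Lemma~\ref{lem:upgrade}(c), $\Xi_t=(G_t(J)/\omega_t)^{1/2}e^{a\theta i_t}$ is a supermartingale with $\Xi_0=1$. On $\mathcal E_4$ we have $e^{a\theta i_\tau}\ge\lambda^{1/2}$. The second term is then at most $\ln(1+\Xi_\tau^2)\le\Xi_\tau$, whose mean is at most $1$.
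\item We have $\ln(1+u)\le\ln(1/\eta_1)+\eta_1u$ for $u\ge0$, and $\mathcal E_4$ is determined by $(J,Y)$. By Lemma~\ref{lem:floor}(a), the third term contributes at most $\ln(1/\eta_1)+\eta_1\lambda\,\E[\rho_\tau;\mathcal E_4]$.
\end{enumerate}
The last quantity cancels the penalty in the fourth term of~\eqref{eq:split}. Adding the four estimates proves~\eqref{eq:lagr}.
\end{IEEEproof}

\subsection{The Minimum Mean Length}

\begin{theorem}[Overhead]\label{thm:main}
For a channel of class (F) or (G), equation~\eqref{eq:main} holds uniformly over $M\ge2$ and $\varepsilon\in(0,1)$. In the upper bound the remainder is $O(1)$.
\end{theorem}

\begin{IEEEproof}
\emph{Converse.} We may assume $k\ge1$. Let $\lambda_0\ge1$ solve $\lambda_0=k+\ln\lambda_0$, and put $\lambda=\lambda_0+1/\varepsilon$. Then $\lambda\ge k+\ln\lambda$ and $\ln\lambda=\ln(k+1/\varepsilon)+O(1)$. Moreover, $\lambda\varepsilon\le1+\varepsilon(k+\ln\lambda)$. Substituting~\eqref{eq:cost} and $\Pe\le\varepsilon$ into~\eqref{eq:lagr} gives the lower bound.

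\emph{Achievability.} We recall the scheme of~\cite{PPV}. Draw the codewords from the capacity-achieving input law. Put $\lambda=k+1/\varepsilon$ and $\gamma=k+\ln\lambda$, and stop as soon as the information density of some codeword reaches $\gamma$. For a wrong codeword, the exponential of the information density is a martingale of mean one. Thus $\Pe\le Me^{-\gamma}=1/\lambda$.

The session ends no later than the time $T$ at which the true codeword reaches $\gamma$. By Wald's identity and Lorden's bound on the mean overshoot~\cite{Lorden70}, $C\,\E T=\E i_T\le\gamma+O(1)$. In case (G), $X_j$ is independent of $\{\tau\ge j\}$, so the expected energy is $P\,\E\tau$.

Finally, use a shared coin to abandon the session at time $0$ with probability $\varepsilon-1/\lambda$. The error probability is then at most $\varepsilon$, and
\[
C\,\E\tau\le(1-\varepsilon+1/\lambda)(\gamma+O(1))=(1-\varepsilon)\gamma+O(1).
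\]
\end{IEEEproof}

Solving~\eqref{eq:main} for $k$ closes the gap in~\eqref{eq:ppv}.

\begin{corollary}[Second-order term]\label{cor:second}
For a channel of class (F) or (G) and fixed $\varepsilon\in(0,1)$,
\[
\ln M^\star(\ell,\varepsilon)=\frac{C\ell}{1-\varepsilon}-\ln\ell+O(1)\qquad(\ell\to\infty).
\]
\end{corollary}

Let $E(R)$ be the supremum of the numbers $E$ such that $\ell^\star(\lceil e^{R\ell}\rceil,e^{-E\ell})\le\ell$ for arbitrarily large $\ell$.

\begin{corollary}[Reliability near capacity]\label{cor:exp}
For a channel of class (F) or (G), $C-R\le E(R)\le C-R+O((C-R)^2)$ as $R\uparrow C$.
\end{corollary}

\begin{IEEEproof}
The upper bound in Theorem~\ref{thm:main} shows that every $E<C-R$ is achievable. The lower bound shows that every achievable $E$ satisfies $C\ge R+E-AE^2/R$, for a constant $A$. For $R$ close to $C$ this fails at $E=(C-R)+2A(C-R)^2/C$. That exponent is therefore not achievable, and neither is any larger one.
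\end{IEEEproof}

\begin{remark}[Zeros in the channel]
Some restriction on the channel is necessary. On the binary erasure channel, a random linear fountain code decodes without error after a bounded mean overhead~\cite{Devassy}. There a single output symbol can eliminate a competitor, and Lemma~\ref{lem:upgrade} has no analogue.
\end{remark}

\subsection{Rateless Lattices Are Optimal to Within a Constant}
Consider $p$-PAM with $p$ prime and a noise sequence $\sigma_j\in[\sigma_{\min},\sigma_{\max}]\cup\{\infty\}$, where $\infty$ denotes an erasure. Assume that infinitely many symbols are not erased. The receiver knows the sequence. Let $I_j$ be the mutual information of a uniform input at time $j$. Call a code \emph{balanced} if, for every $j$, $X_j$ is uniform conditionally on $\{\tau\ge j\}$.

The dithered $p$-ary rateless lattice of~\cite{SKBF} maps $\mathbf u\in\mathbb F_p^{k_p}$ to the symbols $\mathbf a_j^{\mathsf T}\mathbf u+D_j\bmod p$. The vectors $\mathbf a_j$ and the dithers $D_j$ are independent, uniform and shared. Let $M=p^{k_p}$ and $\Omega=(1-\varepsilon)[k+\ln(k+1/\varepsilon)]$.

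\begin{corollary}[Universal optimality]\label{cor:lattice}
For every such noise sequence, every balanced code with $\Pe\le\varepsilon$ satisfies
\[
\E\sum_{j\le\tau}I_j\ge\Omega-O\big(1+\ln^2(1/\varepsilon)/k\big),
\]
even if it is designed for that sequence. The dithered rateless lattice with the stopping rule of Theorem~\ref{thm:main} is balanced. It attains $\Pe\le\varepsilon$ and $\E\sum_{j\le\tau}I_j\le\Omega+O(1)$ for every such sequence.
\end{corollary}

\begin{IEEEproof}
Erased positions can be deleted, which leaves a channel of class (P). For a balanced code, $\E c_\tau=\E\sum_{j\le\tau}I_j$. The lower bound then follows from Theorem~\ref{thm:converse} as in the proof of Theorem~\ref{thm:main}.

The codewords of two distinct messages in the lattice ensemble are independent and uniform, and the achievability argument uses nothing more. The overshoot is at most $\ln p$, so $\E\sum_{j\le T}I_j=\E i_T\le\gamma+\ln p$. The code is balanced because $D_j$ is independent of $\{\tau\ge j\}$.
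\end{IEEEproof}

\section{The Constant Term for Symmetric Channels}\label{sec:const}

Call a channel of class (F) \emph{symmetric} if $Q$ is the output for a uniform input and the law of $\ln w(x,Y)$ under $W_x$ does not depend on $x$. Call it \emph{non-arithmetic} if this law is not supported on $h\mathbb Z$ for any $h>0$. The binary-input Gaussian channel has both properties. So does the binary symmetric channel, for all but countably many crossover probabilities.

For such a channel and \emph{any} code, $i_t$ is a random walk. Let $(S_u)_{u\ge0}$ be a copy of it. Its steps have mean $C$ and are at most $b=\ln|\mathcal X|$. They also have a negative exponential moment, since $\E e^{-S_1}\le1$. By the renewal theorem, the overshoot of the walk over a level tending to infinity converges in law to a variable $\mathsf O\in[0,b]$ with a continuous distribution~\cite{Gut}. Define
\[
\kappa=\E\,\mathsf O+\ln\E e^{-\mathsf O}.
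\]
Jensen's inequality and Hoeffding's lemma give $0\le\kappa\le b^2/8$.

\begin{theorem}[Constant term]\label{thm:const}
Consider a non-arithmetic symmetric channel. Let $M\to\infty$, and let $\varepsilon=\varepsilon(M)\in(0,1)$ satisfy $\ln(1/\varepsilon)=o(\sqrt k)$. Then
\[
C\,\ell^\star(M,\varepsilon)=o(1)+\begin{cases}(1-\varepsilon)(k+\ln k+\kappa),&\varepsilon\ge1/k,\\[2pt] k+\ln(1/\varepsilon)-1+\kappa,&\varepsilon\le1/k.\end{cases}
\]
In particular, \eqref{eq:const} holds for fixed $\varepsilon$.
\end{theorem}

The proof is given after Propositions~\ref{prop:conv} and~\ref{prop:ach}. Both concern a parameter $\lambda=\lambda(M)\ge k$ with $\ln\lambda=o(\sqrt k)$.

\subsection{A One-Sided Stopping Problem}
Put $\psi(x)=\inf_T\E[x+S_T+e^{-x-S_T}]$. The infimum is over stopping times $T\ge0$ of finite mean, in any filtration for which future steps are independent of the past. The following facts are classical in sequential testing~\cite{CRS,Lorden77}.

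\begin{lemma}\label{lem:stop}
We have $1\le\psi(x)\le x+e^{-x}$ for all $x$, and $\psi(x)\le b+1$ for $x\le0$. Moreover, $\E\psi(x+S_T)\ge\psi(x)$ for every such $T$, and $\liminf_{x\to-\infty}\psi(x)\ge1+\kappa$.
\end{lemma}

\begin{IEEEproof}
The lower bound holds because $x+e^{-x}\ge1$. The upper bounds follow by stopping at once, or at the first nonnegative level. The third statement is the dynamic-programming inequality.

By Wald's identity, $\psi(x)-x=\inf_T\{C\,\E T+z\,\E e^{-S_T}\}$ with $z=e^{-x}$. This is a nonnegative concave function of $z$. It is at most $z$, equals $z$ for $z\le C$, and is smaller than $z$ for large $z$. The set on which immediate stopping is optimal is therefore a half-line $[\beta,\infty)$. The payoff is bounded below and the first entrance to this set has finite mean, so that entrance time is optimal~\cite[Ch.~4--5]{CRS}. As $x\to-\infty$, the renewal theorem gives
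\[
\psi(x)\to\beta+\E\,\mathsf O+e^{-\beta}\,\E e^{-\mathsf O}.
\]
The minimum of this expression over $\beta$ is $1+\kappa$.
\end{IEEEproof}

\subsection{Converse}

\begin{proposition}\label{prop:conv}
Uniformly over all rateless codes, $C\,\E\tau+\lambda\Pe\ge\min\{\lambda,\ k+\ln\lambda+\kappa\}-o(1)$.
\end{proposition}

\begin{IEEEproof}
We may assume that the code is deterministic and that $\E\tau<\infty$, so that $C\,\E\tau=\E i_\tau$. Fix $\eta\in(0,\frac1{20})$ and put
\[
t_1=\lfloor(1-2\eta)k/C\rfloor,\qquad t_2=\lfloor(1-\eta)k/C\rfloor,\qquad\mathcal L=\{\tau>t_1\}.
\]
Take $s=t_1$ and perturb the positions $t_1<j\le t_2$ with $\theta=k^{-3/4}\sqrt{\ln\lambda}$. Then $\theta^2k\to0$ and $\theta k/\ln\lambda\to\infty$. We record three estimates.

Lemma~\ref{lem:floor}(b) and monotone convergence show that $\xi=\xi_\infty$ satisfies
\begin{equation}\label{eq:xi}
\E\xi\le1+o(1),\qquad\E[\xi;\mathcal L]\le\Prb(\mathcal L)+o(1).
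\end{equation}
For $t\ge t_2$, the ratio $\Pi=G_t(J)/\omega_t$ does not depend on $t$. By~\eqref{eq:expand} with $a=0$, each perturbed position multiplies $\E\Pi^{1/2}$ by at most $1-a_2\theta$, for a constant $a_2>0$. Hence
\begin{equation}\label{eq:Pi}
\lambda\,\E\min\{\Pi,1\}\to0 .
\end{equation}
By the Chernoff bound, $\max_{t\le t_2}i_t\le(1-\eta/2)k$ except with exponentially small probability. Lemma~\ref{lem:basic}(a) then gives, for every decision rule,
\begin{equation}\label{eq:early}
\lambda\,\Prb\{\hat J=J,\ \tau\le t_2\}\to0 .
\end{equation}

\emph{Step 1: Reduction to a stopping problem.} Put $\lambda'=\lambda/(1+5\eta)$. For $t\ge t_1$ define
\[
H_t=\min\Big\{e^{\eta k/2},\ \min_{t_1\le u\le t}G_u\Big\},\qquad Z_t=\ln\frac{\omega_t}{\lambda'H_t},\qquad f(z)=z+\min\{e^{-z},4\eta k\}.
\]
The process $H_t$ is nonincreasing, and $\ln H_t$ falls by at most $\xi$ in total.

On $\{\tau>t_2\}$, Lemma~\ref{lem:floor}(a) and concavity give
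\[
\min\{\rho_\tau,5\eta\}\ge\E\big[\min\{H_\tau/\omega_\tau,5\eta\}-\min\{\Pi,1\}\,\big|\,J,Y\big].
\]
The event $\{\tau\le t_2,\ \rho_\tau<5\eta\}$ has probability $o(1/\lambda)$, by~\eqref{eq:early} applied to the maximum-likelihood decision. Combine these facts with Lemma~\ref{lem:basic}(b), \eqref{eq:Pi} and $5\eta\lambda'\ge4\eta k$. We obtain
\begin{equation}\label{eq:pen}
\lambda\,\Prb\{\hat J\ne J,\mathcal L\}\ge\E[\min\{e^{-Z_\tau},4\eta k\};\mathcal L]-o(1).
\end{equation}

Let $\bar F=\min\{F_{\min(\tau,t_1)},e^{\eta k/2}\}$. Since $1/F_t$ is a supermartingale, $\E[1/\bar F]\le1+e^{-\eta k/2}$, and hence $\E\ln\bar F\ge-o(1)$. On $\mathcal L$ we have $G_{t_1}=F_{t_1}$, and therefore
\[
i_\tau=k+\ln\lambda'+\ln H_\tau+Z_\tau\ge k+\ln\lambda'+\ln\bar F-\xi+Z_\tau .
\]
On $\mathcal L^c$, write $i_\tau=k+\ln(\omega_\tau/F_\tau)+\ln F_\tau$. The posterior entropy is at most $k$, so $\E[i_\tau;\mathcal L^c]\ge\E[\ln\bar F;\mathcal L^c]$. Adding these bounds and using \eqref{eq:xi}, \eqref{eq:early} and~\eqref{eq:pen} yields
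\begin{equation}\label{eq:red}
C\,\E\tau+\lambda\Pe\ge\lambda\Prb(\mathcal L^c)+(k+\ln\lambda'-1)\Prb(\mathcal L)+\E[f(Z_\tau);\mathcal L]-o(1).
\end{equation}

\emph{Step 2: The floor is almost constant near the crossing.} Using Lemma~\ref{lem:stop}, choose constants $h$, $A\ge1$ and $N$, in this order and independently of $k$, such that
\begin{gather*}
e^h-h\ge1+\kappa,\qquad\psi(z)\ge1+\kappa-\eta\quad\text{for }z\le b+1-h,\\
\E\big(b+1+h-A-\inf_uS_u\big)^+\le\eta,\qquad\E\sup_{u>N}\min\{e^{h-S_u},A\}\le\eta .
\end{gather*}
Let $\vartheta$ be the first $t\ge t_1$ with $Z_t\ge-h$. We claim that the event
\[
\Gamma=\{\vartheta>t_2,\ \ \ln H_{\vartheta-1}-\ln H_{\vartheta+N}\le\eta\}
\]
has probability $1-o(1)$.

We have $\ln H_t\ge\min\{\ln F_{t_1},0\}-\xi$, and this lower bound is bounded below in probability. With high probability $i_t-k\le-\eta k/2$ for all $t\le t_2$, and hence $\vartheta>t_2$.

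Now condition on $(J,Y')$. This fixes $(H_t)$ and $\xi$, and leaves the $Y_j$ independent. Consider a perturbed position with $Y_j'\in\mathcal B$. The conditional law of $Y_j$ is a mixture that gives weight at least $\theta/\beta_0^2$ to $W_{X_j}(\cdot|\mathcal B)$, under which $\iota_j$ is not constant. So there are constants $r,a_3>0$ such that $\iota_j$ lies in any given interval of length $r$ with probability at most $1-a_3\theta$. With probability $1-o(1)$, the number of such positions is at least a constant times $\eta k$.

The Kolmogorov--Rogozin inequality~\cite{Petrov} states that a sum of independent terms with interval probabilities at most $1-\delta_j$ has interval probabilities $O((\sum_j\delta_j)^{-1/2})$, for intervals of the same length. For $t>t_2$, the event $\{\vartheta=t\}$ requires $Z_{t-1}<-h\le Z_t$. This confines $i_{t-1}$ to an interval of length $b+\xi$ that is determined by $(J,Y')$. Consequently,
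\[
\Prb\{\vartheta=t\,|\,J,Y'\}=O\big((1+\xi)(\eta\theta k)^{-1/2}\big).
\]
At most $(N+1)\xi/\eta$ values of $t$ satisfy $\ln H_{t-1}-\ln H_{t+N}>\eta$. Since $\xi$ is bounded in probability and $\theta k\to\infty$, the claim follows.

\emph{Step 3: The value of the stopping problem.} We show that
\begin{equation}\label{eq:val}
\E[f(Z_\tau);\mathcal L]\ge(1+\kappa)\Prb(\mathcal L)-4\eta-o(1).
\end{equation}
Let $\Delta'=((1-\frac94\eta)k-\inf_{t\ge t_1}i_t)^+$. The Chernoff bound gives $\E\Delta'\to0$. For large $k$ we have $Z_t\ge-3\eta k-\Delta'$ for all $t\ge t_1$. On $\mathcal L\cap\{\tau<\vartheta\}$ we also have $Z_\tau<-h$, and therefore
\[
f(Z_\tau)\ge\min\{e^h-h,\ \eta k-\Delta'\}\ge1+\kappa-\Delta'.
\]

The event $\mathcal L\cap\{\tau\ge\vartheta\}$ belongs to $\mathcal F_\vartheta$. On it, put $T=\tau-\vartheta$ and $\tilde Z_u=Z_\vartheta+\eta+i_{\vartheta+u}-i_\vartheta$. Given $\mathcal F_\vartheta$, this is the random walk started from $\tilde Z_0\ge-h$. Since $H_t$ is nonincreasing, $Z_\tau\ge\tilde Z_T-\eta$. On $\Gamma\cap\{T\le N\}$ we also have $Z_\tau\le\tilde Z_T$. For large $k$ it follows that
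\[
f(Z_\tau)\ge\tilde Z_T+\min\{e^{-\tilde Z_T},A\}-\eta-A\mathbf 1_{\Gamma^c}-\sup_{u>N}\min\{e^{-\tilde Z_u},A\}.
\]
By Lemma~\ref{lem:stop}, $z+\min\{e^{-z},A\}\ge\psi(z)-(b+1-A-z)^+$ for all $z$, and $\E[\psi(\tilde Z_T)|\mathcal F_\vartheta]\ge\psi(\tilde Z_0)$. On $\Gamma$ we have $\tilde Z_0\le b+2\eta-h$, so $\psi(\tilde Z_0)\ge(1+\kappa-\eta)\mathbf 1_\Gamma$. The choices of $A$ and $N$ bound the two remaining error terms by $\eta$ each. This proves~\eqref{eq:val}.

Substitute~\eqref{eq:val} into~\eqref{eq:red}, let $k\to\infty$, and then let $\eta\downarrow0$.
\end{IEEEproof}

\subsection{Achievability}
A constant threshold does not attain Proposition~\ref{prop:conv}. The receiver should lower its threshold as it becomes less likely that the true codeword has not yet crossed.

\begin{proposition}\label{prop:ach}
Consider any ensemble whose codewords are pairwise independent and have independent uniform symbols. There is a stopping rule for which $\Pe\le1/\lambda$ and $C\,\E\tau\le k+\ln\lambda-1+\kappa+o(1)$.
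\end{proposition}

\begin{IEEEproof}
Averaged over the ensemble, the pairs $(X_j,Y_j)$ are independent and identically distributed. Put $\zeta_t=\sum_{j\le t}\E[\iota_j|Y_j]$ and $V_{\mathrm c}=\E\operatorname{Var}(\iota_1|Y_1)$. We have $V_{\mathrm c}>0$, since otherwise $w(x,y)$ would not depend on $x$. Fix $\delta\in(0,1)$ and define
\[
\gamma=k+\ln\lambda+\ln\E e^{-\mathsf O},\qquad
r_t=\min\Big\{1,\ \delta+\Phi\Big(\frac{\gamma-\zeta_t}{\sqrt{V_{\mathrm c}k/C}}\Big)\Big\}.
\]
Let $T(m)$ be the first $t\ge1$ at which the information density of codeword $m$ reaches $\gamma+\ln r_t$. Stop at $\min_mT(m)$ and output a message that has crossed. Write $T=T(J)$ and $\mathsf O_k=i_T-\gamma-\ln r_T$.

The threshold stays in $[\gamma+\ln\delta,\gamma]$, so $T/k\to1/C$ in probability. The steps of $\zeta_t$ lie in $[0,b]$, so $\ln r_t$ moves by $O(k^{-1/2})$ per step and $\mathsf O_k\le b+o(1)$.

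Condition on the first passage of $i_t$ over $\gamma+\ln\delta-h$, for a large constant $h$. The threshold is then at distance at least $h-b$. It is reached after a number of steps that is bounded in probability, and during these steps it moves by $o(1)$. Let $k\to\infty$ and then $h\to\infty$. The renewal theorem and the continuity of the law of $\mathsf O$ show that $\mathsf O_k\to\mathsf O$ in law.

We have $\gamma-\zeta_T=i_T-\zeta_T+O(1)$, and $i_t-\zeta_t$ is a centered random walk with step variance $V_{\mathrm c}$. By Anscombe's theorem~\cite{Gut}, the argument of $\Phi$ at time $T$ is asymptotically standard normal. Wald's identity therefore gives
\begin{equation}\label{eq:len}
C\,\E\tau\le\E i_T=\gamma+\E\,\mathsf O+\int_0^1\ln\min\{1,\delta+u\}\,du+o(1).
\end{equation}

For the error probability, put $\pi_t=\Prb\{i_{t-1}<\gamma\,|\,Y^t\}$, so that $\Prb\{T\ge t\,|\,Y^t\}\le\pi_t$. Given $Y^t$, the true codeword and a fixed wrong codeword $m$ are independent. The law of the latter has density $e^{-i_t}$ with respect to the law of the former. Summing over the value of $T(m)$ gives $\Prb\{T(m)\le T\}\le\E[\pi_Te^{-i_T}]$. By the union bound,
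\[
\Pe\le Me^{-\gamma}\,\E\big[(\pi_T/r_T)\,e^{-\mathsf O_k}\big].
\]
Given $Y^t$, the $\iota_j$ are independent and have uniformly bounded third moments. The average of their conditional variances tends to $V_{\mathrm c}$ almost surely. The Berry--Esseen theorem then shows that $\pi_T\le r_T+o(1)$ in probability. Since $r_T\ge\delta$, bounded convergence gives $\Pe\le(1+o(1))/\lambda$.

The integral in~\eqref{eq:len} tends to $-1$ as $\delta\downarrow0$. To finish, let $\delta\downarrow0$ slowly and increase $\lambda$ by a factor $1+o(1)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:const}]
Let $\lambda_1=k+\ln k+\kappa$. Suppose first that $\varepsilon\ge1/k$. Proposition~\ref{prop:conv} with $\lambda=\lambda_1$ gives $C\ell^\star\ge(1-\varepsilon)\lambda_1-o(1)$. For the reverse inequality, use Proposition~\ref{prop:ach} with $\lambda=k$, and abandon the session at time $0$ with probability $(\varepsilon-1/k)/(1-1/k)$. This gives
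\[
C\ell^\star\le\frac{1-\varepsilon}{1-1/k}\,\big(\lambda_1-1+o(1)\big)=(1-\varepsilon)\lambda_1+o(1).
\]

Now let $\varepsilon\le1/k$. Proposition~\ref{prop:ach} with $\lambda=1/\varepsilon$ gives the upper bound. For the lower bound, apply Proposition~\ref{prop:conv} with $\lambda=\max\{1/\varepsilon,\lambda_1\}$. This choice satisfies $\lambda\ge k+\ln\lambda+\kappa-o(1)$ and $\lambda\varepsilon\le1+o(1)$.
\end{IEEEproof}

\begin{remark}[Linear codes suffice]
When $|\mathcal X|$ is prime and $M$ is a power of it, the dithered rateless lattice satisfies the hypothesis of Proposition~\ref{prop:ach}. On the binary-input Gaussian channel, for example, no rateless code improves the mean length of a dense dithered linear fountain code by more than $o(1)$ symbols in the regime of Theorem~\ref{thm:const}.
\end{remark}

\section{Conclusion and Open Problems}\label{sec:concl}
When the only feedback is the instruction to stop, each nat of $\ln(1/\varepsilon)$ costs one nat of accumulated capacity, as long as $\varepsilon\le1/k$ and $\ln(1/\varepsilon)=o(k)$. At a fixed error probability the same mechanism forces the $-\ln\ell$ term of~\cite{PPV}. Rateless lattices meet this limit to within a constant for unknown noise sequences in a compact range. On non-arithmetic symmetric channels the limit is now known to within $o(1)$. The codes that attain these bounds use shared randomness and exhaustive decoding, while the converses apply to codes of any complexity.

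The results leave four questions: (i) the overhead for channels with zero transition probabilities; (ii) the constant term for asymmetric, arithmetic and power-constrained channels; (iii) whether Forney's exponent is exact on an interval of rates, and not only to first order at capacity; (iv) whether efficiently decodable codes can come within a bounded number of nats of~\eqref{eq:main}.

\end{document}
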